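\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\tolerance=5000
\def\e{{\rm e}}
\def\Tr{{\rm Tr}}
\def\cM{{\cal M}}
\def\cT{{\cal T}}

\begin{center}

{\large\bf Exact quantum generation and evaporation\\
of Nariai black holes\\
in large $N$ dilaton-Maxwell gravity}

\vspace{1cm}

{\bf ABSTRACT}

\end{center}

Classical dilaton gravity has no neutral Nariai black hole with constant
dilaton. A leading logarithm calculation has suggested that $N$ dilaton
coupled vector fields can create one. We solve this problem exactly at
large $N$, keeping all partial waves and making no expansion in the
curvature. The black hole is supported by the electric-magnetic duality
anomaly, which the logarithmic approximation misses. It exists for every
positive cosmological constant and all vacuum couplings, except possibly
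at one value of a single combination of them. We also derive the exact
dispersion relation for its spherically symmetric perturbations. At large
curvature exactly one real root describes horizons which move apart, and
it gives the evaporation rate explicitly. The same formulas give the rate
in Einstein-Maxwell gravity without the $s$-wave approximation.

\newpage

Shi, Turiaci and Wu \cite{STW} have recently reconsidered the fate of the
Nariai black hole (BH), the Schwarzschild-de Sitter BH of maximal mass,
which can nucleate in de Sitter space \cite{GP}. They found that it
evaporates if the state is smooth at the horizons, and they traced the
anti-evaporation of ref.\cite{BH} (see also \cite{NO}) to a singular
state. Evaporation also drives Bousso's proliferation of de Sitter space
\cite{B}. In these works, as in \cite{E}, the back-reaction is described
by an $s$-wave or anomaly induced action. Photons, however, have no
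$s$-wave, and the recent treatment of their higher partial waves in
\cite{AHM} keeps only the leading local terms of the determinant.

When a dilaton is present, even the existence of the Nariai BH is in
question. Classically it needs a charge \cite{B2}. Vacuum polarization is
known to support such a geometry in the absence of a dilaton \cite{KSS},
and Bytsenko, Nojiri and Odintsov \cite{BNO} proposed that $N$ dilaton
coupled vectors generate a neutral solution with constant dilaton. They
used a renormalization group (RG) improved action, meant for large
curvature. But the RG equation does not fix the dependence of the action
on a constant dilaton, and this is just what enters the dilaton equation.
In this letter we use the full determinant instead. We reduce the
existence problem to one equation, Eq.(\ref{master}), and prove that it
has a solution at arbitrary curvature. We then find the complete linear
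response of the vectors to spherically symmetric perturbations,
Eq.(\ref{matrix}), and the evaporation exponents (\ref{rate}) and
(\ref{rateE}). To our knowledge, neither step has been carried out before
without truncating the effective action.

Our starting point is the Euclidean action
\begin{align}
\label{action}
I={}&-\frac{1}{16\pi G}\int\!\sqrt g\,f\left[R+4(\nabla\phi)^2-2\Lambda\right]
+\frac14\int\!\sqrt g\,f\,F^a_{\mu\nu}F^{a\mu\nu}\nonumber\\
&+\frac{N}{16\pi^2}\int\!\sqrt g\left[\alpha_1C^2+\alpha_2E
+\alpha_3\,\phi\Delta_P\phi
+\kappa\ln f\left(\frac{C^2}{10}-\frac{31E}{180}\right)+\cdots\right].
\end{align}
Here $f=\e^{-2\phi}$, the index $a$ labels $N$ fields with gauge group
$U(1)$, and $\Lambda=-2\lambda^2$ in the notation of \cite{BNO}. Further,
$C^2$ is the square of the Weyl tensor, $E$ is the Gauss-Bonnet invariant,
and $\Delta_P=\nabla^4+2R^{\mu\nu}\nabla_\mu\nabla_\nu-\frac23R\nabla^2
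+\frac13(\nabla^\mu R)\nabla_\mu$. The dots denote terms of higher than
second order in $\nabla\phi$, which play no role below. These vacuum terms
suffice for renormalization \cite{O}. The other vacuum terms listed in
\cite{BNO} would not affect homogeneous solutions. For $N\to\infty$ at
fixed $GN$, only the vectors are quantized and their one-loop effective
action is exact.

We define the measure by the norm $\int\!\sqrt g\,fA^2$, and likewise for
the gauge parameter, as in \cite{GKVZ}. The constant $\kappa$ lets us test
how much depends on this choice: for constant dilaton it replaces the
renormalization scale $\mu$ by $\mu f^{-\kappa}$. We allow
$0\le\kappa\le\frac12$. The value $\kappa=\frac12$ gives the combination
$fR/\mu^2$ used in \cite{BNO}.

In the sector without flux, the effective action of one vector is
\begin{equation}
\label{W0}
W_0=\frac12\ln\det\frac{\Delta_1}{\mu^2}-\ln{\det}'\frac{\Delta_0}{\mu^2}
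+\frac12\ln\Big(\mu^4\!\int\!\sqrt g\,f\Big).
\end{equation}
Here $\Delta_p$ is the Laplacian on $p$-forms built from
$\e^{-\phi}d\,\e^{\phi}$, and determinants are defined by zeta functions.
The last term comes from the volume of the constant gauge transformations
\cite{Wi,DW}. Additive constants are dropped throughout. We write a
spherically symmetric metric as
\begin{equation}
\label{ansatz}
ds^2=b^2\e^{2\omega}\left(h_{ab}dx^adx^b+d\Omega^2\right),
\end{equation}
where $b$ is a constant, $h_{ab}$ is an arbitrary metric on a two-sphere
with Gaussian curvature $K$, and $\omega$, $\phi$ depend only on $x^a$.

First set $\omega=0$ and $\mu=b=1$. The heat kernels then factorize (for
constant $f$ this reduction is familiar \cite{DW}). Let $H_p(t)$ be the
heat trace of the two-dimensional $\Delta_p$. The index theorem gives
$H_1=H_0+H_2-2$. On the unit sphere the scalar and vector traces are
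$1+\Theta$ and $2\Theta$, where
\begin{equation}
\Theta(t)=\sum_{l\ge1}(2l+1)\e^{-l(l+1)t}
=\frac1t-\frac23+\frac{t}{15}+O(t^2).
\end{equation}
Hence in four dimensions
\begin{equation}
\label{traces}
\Tr\,\e^{-t\Delta_1}-2\,\Tr'\e^{-t\Delta_0}=H_1\Theta+(H_2-H_0).
\end{equation}

The last term is the two-dimensional duality anomaly. Its determinant is
known for arbitrary $f$ (see \cite{ST}, or Theorems 3.1 and 4.2 of
\cite{GKVZ}): in two dimensions
\begin{equation}
\label{ST}
\frac12\ln\frac{{\det}'\Delta_2}{{\det}'\Delta_0}
=\frac1{4\pi}\int\!\sqrt h\,K\ln f-\frac12\ln\int\!\sqrt h\,f+\frac12\ln X,
\qquad X=\int\!\sqrt h\,f^{-1}.
\end{equation}
The second term cancels the last term of (\ref{W0}). The third is
cancelled by the sum over fluxes through the $h$-sphere, since by Poisson
summation
\begin{equation}
\sum_m\e^{-8\pi^3m^2/X}
=\Big(\frac{X}{8\pi^2}\Big)^{1/2}\sum_q\e^{-q^2X/8\pi}.
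\end{equation}
Here $q$ is the conserved electric charge. A neutral BH corresponds to
$q=0$ and to zero flux through the other sphere. Its effective action is
therefore
\begin{equation}
\label{W}
W=\frac1{4\pi}\int\!\sqrt h\,K\ln f+W_+ .
\end{equation}

The functional $W_+$ comes from $H_1\Theta$. Up to a constant it
describes, for each $l\ge1$, $2l+1$ pairs of two-dimensional scalars with
operators $-\nabla^2+l(l+1)+(\nabla\phi)^2\mp\nabla^2\phi$. In particular
it is even in $\phi$. The standard expansion \cite{V} gives
$H_1=B_0/t+B_1+B_2t+O(t^2)$, with
\begin{align}
\label{Bj}
B_0&=\frac1{2\pi}\int\!\sqrt h,\qquad
B_1=-\frac43-\frac1{2\pi}\int\!\sqrt h\,(\nabla\phi)^2,\nonumber\\
B_2&=\frac1{4\pi}\int\!\sqrt h\left[\frac{2K^2}{15}+(\nabla^2\phi)^2
-\frac{2K}3(\nabla\phi)^2+(\nabla\phi)^4\right].
\end{align}
Separating these three terms in the Mellin transform, we get the
convergent representation
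\begin{equation}
\label{Wplus}
W_+=\sum_{i=0}^2z_iB_i-\frac12\int_0^\infty\frac{dt}{t}\,\Theta(t)
\left[H_1(t)-\frac{B_0}{t}-B_1-B_2t\right].
\end{equation}
The $z_i$ are the pure numbers
\begin{equation}
z_i=-\frac12\frac{d}{ds}
\left[\frac{\Gamma(s+i-1)}{\Gamma(s)}Z(s+i-1)\right]_{s=0},\qquad
Z(s)=\sum_{l\ge1}\frac{2l+1}{[l(l+1)]^s}.
\end{equation}

The dependence on $\omega$ and on $\ln\mu b$ is restored by the conformal
anomaly, $\delta W=-\int\!\sqrt g\,{\cal A}\,\delta\omega$, where
\begin{equation}
\label{anomaly}
16\pi^2{\cal A}=\frac{C^2}{10}-\frac{31E}{180}-\frac{\nabla^2R}{10}
+(2R^{\mu\nu}-g^{\mu\nu}R)\nabla_\mu\nabla_\nu\phi+O(\phi^2).
\end{equation}
To get the term linear in $\phi$, one inserts in the standard heat
coefficient \cite{V} the potentials $-\nabla^2\phi$ of $\Delta_0$ and
$2\nabla_\mu\nabla_\nu\phi-g_{\mu\nu}\nabla^2\phi$ of $\Delta_1$. The
quadratic terms integrate to $\int\phi\Delta_P\phi$ \cite{O}. For our
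geometry this can be checked from
$\int\!\sqrt g\,{\cal A}=\frac1{15}B_0-\frac23B_1+B_2-2$. These dilaton
terms differ from the ones quoted in \cite{BNO}.

Let us now look for Nariai solutions, so that $\omega=0$, while $\phi$ and
$K=k>0$ are constant. Since $b^4C^2=\frac43(k+1)^2$ and $b^4E=8k$, we have
\begin{equation}
\label{zeta}
W=\ln f-\zeta(k)\ln\mu b+\gamma(k),\qquad
\zeta(k)=\frac2{15}\Big(k+\frac1k\Big)-\frac{10}9\ \ge\ -\frac{38}{45}.
\end{equation}
Now $H_1=2\Theta(kt)$, and (\ref{Wplus}) becomes
\begin{equation}
\label{gamma}
\gamma(k)=\frac{2z_0}{k}-\frac{4z_1}{3}+\frac{2z_2k}{15}
-\int_0^\infty\frac{dt}{t}\,\Theta(t)
\left[\Theta(kt)-\frac1{kt}+\frac23-\frac{kt}{15}\right].
\end{equation}
We need only two properties of this analytic function:
\begin{equation}
\label{props}
k\gamma'(k)=-\frac{2z_0}{k}+O(k)\quad(k\to0),\qquad
\gamma(k)-\gamma(1/k)=\Big(1+\frac\zeta2\Big)\ln k .
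\end{equation}
The first holds because the bracket in (\ref{gamma}) and its derivative in
$\ln k$ are bounded by a constant times $(kt)^2$. For the second, note
that $\gamma=-\partial_sZ_2(0,k)$, where
\[
Z_2(s,k)=\sum_{l,l'\ge1}\frac{(2l+1)(2l'+1)}{[l(l+1)+kl'(l'+1)]^s}
=k^{-s}Z_2(s,1/k).
\]
The value $Z_2(0,k)$ is the constant term of $\Theta(t)\Theta(kt)$, which
equals $1+\zeta/2$.

In terms of the variables
\begin{equation}
y=\frac{2\pi fb^2}{GN},\qquad w=\Lambda b^2,\qquad
u=\ln\mu b-10\alpha_1,\qquad n=1+\kappa\zeta,
\end{equation}
the full effective action is
\begin{equation}
\label{Ired}
\frac IN=-\frac yk(k+1-w)+n\ln f-\zeta u+\gamma(k).
\end{equation}
By symmetry the field equations have three independent components. They
are obtained by varying $f$, $b$ and $k$:
\begin{align}
\label{eqf}
y(k+1-w)&=kn,\\
\label{eqb}
2y(k+1-2w)&=-k\zeta,\\
\label{eqk}
y(1-w)&=k^2\left[(u-\kappa\ln f)\,\zeta'-\gamma'\right].
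\end{align}
The right-hand sides vanish in the classical theory, and then there is no
solution with $k>0$. In the quantum theory the first two equations give
\begin{equation}
\label{yw}
y=\frac{k\,(4n+\zeta)}{2(k+1)},\qquad
w=(k+1)\,\frac{2n+\zeta}{4n+\zeta}.
\end{equation}
The bound in (\ref{zeta}) implies $2n+\zeta\ge\frac{14}{45}$ and
$4n+\zeta\ge\frac{22}{15}$. Thus $y$ and $w$ are positive for every $k>0$,
and $\Lambda$ must be positive. Substituting $b^2=w/\Lambda$ and
$f=GN\Lambda y/2\pi w$ in (\ref{eqk}), we are left with one equation,
\begin{equation}
\label{master}
\cT(k)\equiv\kappa\ln\frac yw-\frac12\ln w
+\frac{k\gamma'+n-y}{k\zeta'}=T .
\end{equation}
The constants $G$, $\Lambda$, $\mu$ and $\alpha_i$ enter it only through
\begin{equation}
\label{T}
T=\ln\frac{\mu}{\sqrt\Lambda}-10\alpha_1-\kappa\ln\frac{GN\Lambda}{2\pi}.
\end{equation}

Since $k\zeta'=\frac2{15}(k-1/k)$, the function $\cT$ is analytic for
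$k\ne1$. As $k\to0$ we have $y\to(1+4\kappa)/15$ and
$w\to(1+2\kappa)/(1+4\kappa)$, and by (\ref{props}) the last term of $\cT$
tends to $15z_0-\kappa$. So $\cT$ has a finite limit $T_c$, which equals
$15z_0$ for $\kappa=0$. Under $k\to1/k$ both $y$ and $w$ are divided by
$k$. Differentiating the second relation in (\ref{props}) and using
$y(1+1/k)=2n+\zeta/2$, we find
\begin{equation}
\cT(k)-\cT(1/k)=\frac{1}{k\zeta'}=\frac{15k}{2(k^2-1)}.
\end{equation}
Therefore $\cT\to T_c$ also as $k\to\infty$, while near $k=1$ there is a
simple pole, $\cT=\frac{15}{8(k-1)}+O(1)$. By continuity, $\cT$ takes
every value below $T_c$ on $0<k<1$ and every value above $T_c$ on $k>1$.
It is bounded away from the pole and monotonic on each side close to it.
This proves our first result.

{\it For every $\Lambda>0$, every $0\le\kappa\le\frac12$ and all couplings
with $T\ne T_c$, the exact large $N$ equations have a neutral Nariai
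solution with constant dilaton,
\begin{equation}
\label{nariai}
ds^2=\frac{b^2}{k}\left(-d\tau^2+\cosh^2\!\tau\,d\theta^2\right)
+b^2d\Omega^2 .
\end{equation}
All such solutions are given by (\ref{yw}) and (\ref{master}). There are
none for $\Lambda\le0$, and for large $|T|$ the solution is unique.}

For $\kappa=0$ and large $|T|$ the solution is
\begin{equation}
\label{largeT}
k=1+\frac{15}{8T}+O(T^{-2}),\qquad
\Lambda b^2=\frac{52}{71}+O(T^{-1}),\qquad
y=\frac{71}{90}+O(T^{-1}).
\end{equation}

It is instructive to compare this with \cite{BNO}. The RG improved action
lacks the term $\ln f$ in (\ref{zeta}), so it has $n=\zeta/2$. At $k=1$
Eq.(\ref{yw}) would then give $w=\frac43$ and $y=-\frac{19}{30}$. Apart
from the sign of $y$, this is the equal radius solution of \cite{BNO},
where the logarithmic term was taken with the overall sign opposite to
that of the determinant (\ref{W0}). With the sign of the determinant, that
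solution has $\e^{-2\phi}<0$. The proposal of \cite{BNO} is thus correct,
but it is the duality anomaly (\ref{ST}) which makes $\e^{-2\phi}$
positive.

We turn to the evolution of these BHs. From now on $\kappa=0$ and $k<8$.
Let $h_{ab}$ be $\e^{2\rho}$ times the background metric, and let $\chi$
be the perturbation of $\phi$. Integrating (\ref{anomaly}) and adding
(\ref{action}) and (\ref{W}), we obtain, up to terms of third order in the
perturbations,
\begin{align}
\label{I2d}
\frac{4\pi I}{N}={}&4\pi W_++\int\!\sqrt h\,\Big\{
-y\,\e^{2\omega-2\chi}\left[K+1-w\e^{2\omega}
+3(\nabla\omega-\nabla\chi)^2-(\nabla\chi)^2\right]\nonumber\\
&-\frac2{15}(u+\omega)(K+1)^2+\frac{31}{45}\left[2K\omega+(\nabla\omega)^2\right]
-2\chi\,(K-\nabla^2\omega)\nonumber\\
&-\frac1{30}\left[\big(K+1-3\nabla^2\omega-3(\nabla\omega)^2\big)^2-(K+1)^2\right]
\nonumber\\
&+(\alpha_3-\ln\mu b)\,\chi\Delta_P\chi\Big\}.
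\end{align}
For a harmonic on which $-\nabla^2$ has the eigenvalue
\begin{equation}
x=kL(L+1)
\end{equation}
one has $\delta K=(x-2k)\rho$ and $\Delta_P=x\big(x+\frac{4-2k}{3}\big)$.

The only non-local term is $W_+$. Consider one of its scalars, rescale the
background to the unit sphere, and call its squared mass
\[
M^2=\frac{l(l+1)}{k}=\sigma^2+\frac14 .
\]
The number $\sigma$ is real because $k<8$. Let $D_\nu$ be the propagator
with squared mass $\nu^2+\frac14$. We use the K\"all\'en-Lehmann
representation of Bros et al. (Eqs.(2), (37) and (38) of \cite{BEGMP} in
two dimensions):
\begin{align}
\label{KL}
D_\sigma^2&=\int_0^\infty d\nu\,\varrho(\nu)D_\nu,\nonumber\\
\varrho(\nu)&=\frac{\nu\sinh2\pi\nu}{32\pi^5}
\left|\Gamma\big(\tfrac14+\tfrac{i\nu}2\big)^2\,
\Gamma\big(\tfrac14+\tfrac{i\nu}2+i\sigma\big)\,
\Gamma\big(\tfrac14+\tfrac{i\nu}2-i\sigma\big)\right|^2 .
\end{align}
We shall need the following integrals over $\nu>0$:
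\begin{gather}
\Pi(L)=\int\frac{\varrho\,d\nu}{\nu^2+(L+\frac12)^2},\qquad
J=\int\frac{\varrho\,d\nu}{(\nu^2+\frac94)^2},\nonumber\\
Q(L)=\int\frac{\varrho\,d\nu}{(\nu^2+\frac94)^2\,[\nu^2+(L+\frac12)^2]}.
\end{gather}
The first is the eigenvalue of the kernel $D_\sigma^2$.

The field $\rho$ enters the determinant of the scalar through the mass
term $M^2\e^{2\rho}$ and through the two-dimensional trace anomaly. The
coefficient of $\int\rho^2$ is therefore $-M^4\Pi(L)-L(L+1)/24\pi$ plus a
constant independent of $L$. To fix the constant, set $\omega=\chi=0$ and
subtract from each term of the action the multiple of the area which makes
that term stationary. By (\ref{eqk}) the subtracted terms add up to zero.
A stationary covariant functional has vanishing second variation at $L=1$,
because such a $\rho$ is a diffeomorphism. So the coefficient is
\begin{equation}
\label{P}
-M^4[\Pi(L)-\Pi(1)]-\frac{\xi}{24\pi}
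=-\frac{c_l}{24\pi}\,\xi-M^4Q(L)\,\xi^2,
\end{equation}
where $\xi=L(L+1)-2$ and $c_l=1-24\pi M^4J$.

The sign of $c_l$ will decide the direction of the evolution. This
quantity plays the role of the de Sitter $c$-function which Loparco
\cite{Lo} introduced and studied for a free scalar. For completeness we
evaluate it here. If $\vartheta$ is the geodesic distance, the equation
for $D=D_\sigma(\vartheta)$ gives
\[
\left[\sin^2\!\vartheta\,(D'^2-M^2D^2)\right]'
=-2M^2\sin\vartheta\cos\vartheta\,D^2 .
\]
Since $D'\sin\vartheta\to-1/2\pi$ as $\vartheta\to0$, integration yields
$\Pi(1)=1/4\pi M^2$.

Next put $p=-\frac12+i\nu$ and
\begin{equation}
F(p)=\frac{p^2+4\sigma^2}{(p-1)^2}\,\frac{\sin2\pi p}{32\pi^4}\,
\Gamma\big(\tfrac{p+1}2\big)^2\Gamma\big(-\tfrac p2\big)^2
\prod_\pm\Gamma\big(\tfrac{p+1}2\pm i\sigma\big)
\Gamma\big(-\tfrac p2\pm i\sigma\big).
\end{equation}
Everything after the first fraction equals $\pi\varrho/i\nu$. The
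recurrence of the gamma function gives
\[
F(p+2)-F(p)=4\pi\varrho(\nu)
\left[\frac1{\nu^2+\frac94}-\frac{6M^2}{(\nu^2+\frac94)^2}\right].
\]
In the strip $-\frac12\le{\rm Re}\,p\le\frac32$ the function $F$ decays
like $|p|^{-2}$. Its only poles there are at $p=0$ and $p=1$, each with
residue $2\sigma/\sinh2\pi\sigma$. Integrating over all real $\nu$, we get
$\Pi(1)-6M^2J=\sigma/\sinh2\pi\sigma$. With the index $l$ restored, this
means
\begin{equation}
\label{c}
c_l=\frac{4\pi\sigma_lM_l^2}{\sinh2\pi\sigma_l}>0,\qquad
c\equiv2\sum_{l\ge1}(2l+1)\,c_l .
\end{equation}
At $k=1$ the first two terms of $c$ are $0.098$ and $0.001$, and
$c\approx0.099$.

For the dilaton, the potentials $(\nabla\chi)^2\mp\nabla^2\chi$ give a
tadpole and a bubble. The tadpole is $D_\sigma$ at coincident points minus
its flat space value, that is
$[\ln M^2-2{\rm Re}\,\psi(\frac12+i\sigma)]/4\pi$ with
$\psi=\Gamma'/\Gamma$. The bubble is again $\Pi(L)$. There is no
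$\rho\chi$ term in $W_+$, since it is even in $\phi$. We now include the
subtractions in (\ref{Wplus}), expand the local terms of (\ref{I2d}) and
eliminate $w$ by (\ref{eqf}) and (\ref{eqb}). The quadratic action is
$\frac N{4\pi}\int\!\sqrt h\,v^T\cM v$, where $v=(\delta K,\omega,\chi)$
and $\cM$ is the symmetric matrix with entries
\begin{align}
\label{matrix}
\cM_{KK}={}&-\frac{c}{6(x-2k)}-\frac2{15}(u-z_2)
+\frac1k\sum_{l\ge1}(2l+1)\left[\frac1{15M_l^2}-8\pi M_l^4Q_l(L)\right],
\nonumber\\
\cM_{K\omega}={}&-y+\frac59-\frac{2k}{15}-\frac x{10},\qquad
\cM_{K\chi}=y-1,\qquad
\cM_{\omega\chi}=(3y-1)x-k\zeta,\nonumber\\
\cM_{\omega\omega}={}&y(2k+2-3x)+2k\zeta+\frac{31x}{45}
-\frac{x(3x-2k-2)}{10},\nonumber\\
\cM_{\chi\chi}={}&-2k-2(y+z_1)x
+(\alpha_3-\ln\mu b)\,x\Big(x+\frac{4-2k}3\Big)
+z_2\,x\Big(x-\frac{2k}3\Big)\nonumber\\
&+x\sum_{l\ge1}(2l+1)\left[\ln M_l^2-2{\rm Re}\,\psi(\tfrac12+i\sigma_l)
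-\frac1{3M_l^2}\right]\nonumber\\
&+\frac{x^2}{2k}\sum_{l\ge1}(2l+1)\left[\frac1{M_l^2}-4\pi\Pi_l(L)\right].
\end{align}
As a check, the $\rho\omega$ and $\rho\chi$ terms of (\ref{I2d}) vanish at
$x=2k$ precisely because of (\ref{eqb}) and (\ref{eqf}), as covariance
requires.

The summands in (\ref{matrix}) are $O(l^{-3})$. For integer $L\ge2$ this
follows from the large mass expansion, whose first terms were subtracted
in (\ref{Wplus}). For other $L$, positivity of $\varrho$ bounds
$|Q_l(L)-Q_l(2)|$ by an $l$-independent multiple of $Q_l(2)-Q_l(3)$, and
similarly for $\Pi_l$. Hence the sums are analytic for
${\rm Re}\,L>-\frac12$.

Let us pass to the Lorentzian background (\ref{nariai}), with the vectors
initially in the neutral Hartle-Hawking state. As usual in linear response
theory \cite{AMM}, the local terms in the equations are unchanged and the
correlator becomes a retarded commutator. By (\ref{KL}), this replaces
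each $D_\nu$ by the retarded Green function. For real $L>1$ and
$j=1,2,\dots$ consider
\begin{equation}
\label{Y}
Y_j=\frac{\cos j\theta}{\sqrt{\cosh\tau}}\,
P^{-L-1/2}_{j-1/2}(-\tanh\tau),
\end{equation}
where $P$ is the associated Legendre function. It obeys
$-\nabla^2Y_j=xY_j$ and vanishes like $\e^{(L+1)\tau}$ in the far past.
Green's identity then has no boundary term, so the retarded Green function
multiplies $Y_j$ by $[\nu^2+(L+\frac12)^2]^{-1}$, just as on the sphere.

For $v=v_0Y_j$ the equations for $\rho$, $\omega$ and $\chi$ thus reduce
to $\cM v_0=0$. The two constraint equations follow from them. Indeed, by
the Bianchi identity their left-hand sides are constant along null lines
in conformal coordinates, and they vanish like $\e^{(L-1)\tau}$ in the far
past. We arrive at the second result.

{\it A perturbation $v_0Y_j$ with $L>1$ solves the exact linearized large
$N$ equations if and only if $\cM(L)v_0=0$. The dispersion relation is}
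\begin{equation}
\label{disp}
\det\cM(L)=0 .
\end{equation}

This equation has a root $L>1$ whenever $\frac12\le k<8$, whatever the
vacuum couplings are. To see this, note that (\ref{yw}) gives
\begin{equation}
\label{Moo}
\cM_{\omega\omega}\big|_{L=1}
=-\frac{2(140k^2-46k-9)}{45(k+1)}-\frac{2k(2k-1)}5<0 .
\end{equation}
Since $c>0$, we have $\cM_{KK}\to-\infty$ as $L\to1^+$. The $(K,\omega)$
block is then negative definite, and $\cM$ has at least two negative
eigenvalues. As $L\to\infty$, the functions $Q_l$ and $\Pi_l$ decrease to
zero, while $\sum(2l+1)/M_l^2$ diverges. By monotone convergence
$\cM_{KK}$ and $\cM_{\chi\chi}/x^2$ tend to $+\infty$. The $(K,\chi)$
block is then positive definite, and $\cM$ has at least two positive
eigenvalues. So the middle eigenvalue vanishes at some $L>1$.

This argument does not say where the root lies. For large positive $T$ it
moves to large $L$, and we attach no physical meaning to it there. In the
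large curvature regime of \cite{BNO} it can be located. This regime is
$\Lambda/\mu^2\to\infty$ at fixed $\alpha_i$, so that $T\to-\infty$ and
(\ref{largeT}) applies. Both $u$ and $\ln\mu b$ equal $T+O(1)$. Using
$Q_l(L)\le Q_l(1)$ and $\Pi_l(L)\le1/4\pi M_l^2$, we find, uniformly in
$L>1$,
\[
\cM_{KK}\ge\frac{2|T|}{15}-\frac{c}{6(x-2k)}-O(1),\qquad
\cM_{\chi\chi}\ge\big(|T|-O(1)\big)x^2 .
\]
Moreover $\cM_{\omega\omega}$ decreases with $x$, so it is negative for
all $L>1$.

A symmetric matrix with one positive definite diagonal block and a
negative definite complementary block is invertible. At a root the
$(K,\chi)$ block therefore cannot be positive definite, which forces
$x-2k=O(1/|T|)$. In this range we may eliminate $\omega$ and $\chi$, and
(\ref{disp}) becomes
\[
\frac{c}{6(x-2k)}=\frac{2|T|}{15}+O(1).
\]
The $O(1)$ term has a bounded derivative in $x$, whereas the left side
falls from $+\infty$ with a slope of order at least $T^2$. There is
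consequently exactly one solution. At this point
$\cM_{K\omega}\to-\frac{17}{30}$ and
$\cM_{\omega\omega}\to-\frac{103}{45}$, which fixes the null vector. Since
$x-2k=k(L-1)(L+2)$, we obtain the third result.

{\it At large curvature the dispersion relation has exactly one real root
$L>1$. With $c$ evaluated at $k=1$, the root and its mode are}
\begin{equation}
\label{rate}
L-1=\frac{5c}{12|T|}+O(T^{-2}),\qquad
\frac{\omega}{\delta K}=-\frac{51}{206}+O(T^{-1}),\qquad
\frac{\chi}{\delta K}=O(T^{-1}).
\end{equation}

Let us see what this mode does to the horizons. At late times
\[
Y_j\simeq\frac{\sqrt2\,\Gamma(L+\frac12)}{\Gamma(L+1+j)\,\Gamma(L+1-j)}\,
\e^{L\tau}\cos j\theta .
\]
The coefficient is nonzero for every $j$, because the root (\ref{rate}) is
not an integer. So we may write
$\omega\simeq\epsilon\,\e^{L\tau}\cos j\theta$ with small $\epsilon>0$.
The radius of the two-spheres is $r=b\,\e^\omega$. As in \cite{BH,B}, the
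apparent horizons are the points where $\nabla r$ is null, that is, where
$|\cot j\theta|\simeq2j\e^{-\tau}/L$. The BH and cosmological horizons
have the radii
\begin{equation}
\label{horizons}
r_{BH}\simeq b\Big(1-\frac{2j\epsilon}{L}\,\e^{(L-1)\tau}\Big),\qquad
r_{c}\simeq b\Big(1+\frac{2j\epsilon}{L}\,\e^{(L-1)\tau}\Big).
\end{equation}
Thus the BH evaporates, at the rate $(L-1)\sqrt k/b$ in proper time. The
mode $Y_j$ contains $j$ shrinking BHs separated by $j$ expanding regions.
This is the first stage of the proliferation of ref.\cite{B}, which was
conjectured for the present model in \cite{BNO}.

The same formulas apply to Einstein gravity with $N$ Maxwell fields and no
dilaton. One sets $f=1$, omits (\ref{eqf}), and deletes the last row and
column of $\cM$. The remaining entries were derived without using
(\ref{eqf}), so the exact dispersion relation is
$\cM_{KK}\cM_{\omega\omega}=\cM_{K\omega}^2$. Weak back-reaction means
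$y\to\infty$ at fixed $u$. Then (\ref{eqb}) and (\ref{eqk}) have a
solution with $k,w=1+O(1/y)$. For $x-2k=O(1/y)$ we have
$\cM_{K\omega}=-y+O(1)$ and $\cM_{\omega\omega}=-2y+O(1)$. The root is at
$x-2k\simeq c/3y$, or
\begin{equation}
\label{rateE}
L-1=\frac{c\,GN\Lambda}{18\pi}\,\big[1+O(GN\Lambda)\big].
\end{equation}

This limit provides an independent check. Classical horizons of radii
$b(1\mp\varepsilon)$ have temperatures $(1\pm\frac23\varepsilon)/2\pi b$.
A photon of frequency $\varpi/b$ crosses the P\"oschl-Teller barrier
between them with probability
$\sinh^2\pi\varpi/(\sinh^2\pi\varpi+\cosh^2\pi\sigma_l)$. The net Hawking
flux in one channel is therefore
\[
\frac{\varepsilon}{3b^2}\int_0^\infty
\frac{\varpi^2\,d\varpi}{\sinh^2\pi\varpi+\cosh^2\pi\sigma_l}
=\frac{c_l\,\varepsilon}{18\pi b^2},
\]
with the same $c_l$ as in (\ref{c}). By the first law the total flux
equals $G^{-1}d\varepsilon/d\tau$, and this reproduces (\ref{rateE}). The
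thermodynamic argument cannot give (\ref{rate}), where the background
itself is of quantum origin.

We close with the limits of these results. The solution (\ref{largeT}) has
$y$ of order one, like that of \cite{BNO}. It is controlled by $1/N$
within the model (\ref{action}), but further higher derivative terms could
shift it. We have not decided existence at $T=T_c$. We have studied linear,
spherically symmetric perturbations with real $L>1$, and have not
classified the other roots of (\ref{disp}). Whether the $j$ expanding
regions finally disconnect is a nonlinear question, which remains open.

\begin{thebibliography}{99}
\bibitem{STW} X. Shi, G.J. Turiaci and C.-H. Wu, arXiv:2605.03015.
\bibitem{GP} P. Ginsparg and M.J. Perry, {\it Nucl.Phys.} {\bf B222}
(1983) 245.
\bibitem{BH} R. Bousso and S.W. Hawking, {\it Phys.Rev.} {\bf D57}
(1998) 2436.
\bibitem{NO} S. Nojiri and S.D. Odintsov, hep-th/9802160, hep-th/9804033.
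\bibitem{B} R. Bousso, hep-th/9805081.
\bibitem{E} D.A. Easson, arXiv:2605.20349.
\bibitem{AHM} Y. Abe, T. Higaki and Y. Miyauchi, arXiv:2606.14016.
\bibitem{B2} R. Bousso, {\it Phys.Rev.} {\bf D55} (1997) 3614.
\bibitem{KSS} L.A. Kofman, V. Sahni and A.A. Starobinsky,
{\it Zh.Eksp.Teor.Fiz.} {\bf 85} (1983) 1876.
\bibitem{BNO} A.A. Bytsenko, S. Nojiri and S.D. Odintsov, hep-th/9808109.
\bibitem{O} H. Osborn, hep-th/0302119.
\bibitem{GKVZ} P. Gilkey, K. Kirsten, D. Vassilevich and A. Zelnikov,
hep-th/0209125.
\bibitem{Wi} E. Witten, hep-th/9505186.
\bibitem{DW} W. Donnelly and A.C. Wall, arXiv:1206.5831, arXiv:1303.1885.
\bibitem{ST} A.S. Schwarz and A.A. Tseytlin, {\it Nucl.Phys.} {\bf B399}
(1993) 691.
\bibitem{V} D.V. Vassilevich, {\it Phys.Rept.} {\bf 388} (2003) 279.
\bibitem{BEGMP} J. Bros, H. Epstein, M. Gaudin, U. Moschella and
V. Pasquier, arXiv:0901.4223.
\bibitem{Lo} M. Loparco, arXiv:2404.03739.
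\bibitem{AMM} P.R. Anderson, C. Molina-Par\'{\i}s and E. Mottola,
{\it Phys.Rev.} {\bf D67} (2003) 024026.
\end{thebibliography}
\end{document}
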